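\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Rem}[prop]{Remark}
\newtheorem{Exam}[prop]{Example}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{rem}{\begin{Rem} \rm}{\end{Rem}}
\newenvironment{ex}{\begin{Exam} \rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\diamond$\medskip\par}

\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\E}{E}

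\title{Long codes over ${\mathbb F}_q$ with a prescribed hull dimension\\
are as good as linear codes for $q$ at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The intersection of a linear code with its dual is called its hull.
For $q\geq 4$ it is known that the hull can be made zero by rescaling the coordinates.
We ask how large it can be made.\\
We show that every $[n,k,d]_q$ code with $q\geq4$ is monomially equivalent to a code whose hull has dimension exactly $h$,
for every $h\leq c_q\sqrt{\log k/\log(2n/d)}$.
So for every fixed $h$, codes with an $h$-dimensional hull attain the largest minimum distance of all linear codes,
once the dimension is large and the rate is bounded away from one.
The proof combines shattering with a Ramsey argument on the orthogonal projector of the code.\\
For almost all codes of a given rate the largest attainable hull dimension is $\sqrt{2n\log_q s}-O(\log n)$,
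where $s$ is the number of nonzero squares of ${\mathbb F}_q$.
This invariant is NP-hard to compute, and it is not determined by the extended weight enumerator.
\end{abstract}

\section{Introduction}

\noindent
For a linear code $C$ one calls $H(C)=C\cap C^\perp$ the hull of $C$.
The two extreme cases are the self-orthogonal codes, where $H(C)=C$, and the LCD codes of Massey \cite{massey}, where $H(C)=\{0\}$.
Sendrier \cite{sendrier97} found the distribution of the dimension of the hull of a random code.
This dimension governs the cost of his algorithm for permutation equivalence \cite{sendrier00},
and also the amount of entanglement used by a quantum code built from $C$ \cite{wilde}.

Pellikaan \cite{pellikaan} and Carlet, Mesnager, Tang and Qi, see \cite{cmtqp}, proved that for $q\geq4$
the monomial equivalence class of any code contains an LCD code.
So the condition $\dim H(C)=0$ costs nothing in length, dimension or minimum distance.
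It was then observed that the hull dimension can be lowered to any smaller value \cite{chen,luo}.

Raising it is a different matter.
Chen \cite{chen} introduced the maximal hull dimension $\hmax(C)$ in the equivalence class of $C$,
and asked what obstructs an increase.
For even $q$ he gave conditions under which dimension one can be reached.
Abdukhalikov and Ho \cite{ah} settled the step from zero to one for even $q$ and for the Hermitian inner product,
and they gave rank formulas and upper bounds for $\hmax$.
Codes with larger hulls have been constructed in special families.
But we know of no earlier result that guarantees even a two-dimensional hull in the class of every long code of given rate and relative distance.

We prove three results, for the Euclidean inner product and every $q\geq4$.

The main one is Theorem \ref{thm-main}: the class of every $[n,k,d]_q$ code contains codes of all hull dimensions up to
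$c_q\sqrt{\log k/\log(2n/d)}$.
Hence, as for $h=0$, the condition $\dim H(C)=h$ costs nothing for optimal codes of large dimension and rate bounded away from one
(Corollary \ref{cor-optimal}).
The relative distance has to enter, since there are codes with $k$ and $d$ both arbitrarily large and $\hmax\leq1$.

Theorem \ref{thm-typical} determines $\hmax$ for almost all codes, up to an error $O(\log n)$.
Its order is $\sqrt n$. In particular no bound for all codes of given rate and relative distance can exceed this order.

Theorem \ref{thm-np} says that it is NP-complete to decide whether a code is equivalent to a self-orthogonal code.

The closest work outside coding theory is that of Ascoli et al.\ \cite{ascoli} on independent sets in vertex-minors of graphs.
That is an analogous problem for symmetric matrices over ${\mathbb F}_2$,
and there too a Ramsey argument gives a logarithmic bound while random graphs give a square root.
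In their setting every local change is allowed.
Here the multipliers must be nonzero and only their squares matter, which causes obstructions such as Example \ref{ex-fan}.

\section{Preliminaries}

\noindent
Throughout, $q\geq4$ is a power of a prime $p$.
The set of nonzero squares of $\fq$ is denoted by $S$, and $s=|S|$.
So $s=q-1$ if $q$ is even and $s=(q-1)/2$ if $q$ is odd. In both cases $s>q/p$ and $s\geq2$.

We write $\bx*\by$ for the coordinatewise product, $D(\bw)$ for the diagonal matrix with diagonal $\bw$,
$\one$ for the all-ones vector, and $\nul(M)$ for the dimension of the kernel of a square matrix $M$.
The submatrix of $M$ with rows in $I$ and columns in $J$ is $M_{IJ}$.

\begin{defi}
Let $C$ be an $[n,k]_q$ code with generator matrix $G$, and let $\bw\in S^n$. Put
$$
H_\bw(C)=\{\,\bc\in C \mid \bw*\bc\in C^\perp\,\},\qquad
h_\bw(C)=\dim H_\bw(C)=\nul\big(GD(\bw)G^T\big).
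$$
The {\em maximal hull dimension} of $C$ is $\hmax(C)=\max_{\bw\in S^n}h_\bw(C)$.
\end{defi}

\begin{rem}
If $\bx$ has nonzero entries, then $H(\bx*C)=\bx*H_{\bx*\bx}(C)$.
A permutation of the coordinates does not change the dimension of the hull.
So the numbers $h_\bw(C)$ are exactly the hull dimensions of the codes that are monomially equivalent to $C$.
\end{rem}

\begin{thm}[\cite{pellikaan,cmtqp}]\label{thm-lcd}
For every code $C$ over $\fq$ there is a $\bw\in S^n$ with $h_\bw(C)=0$.
\end{thm}

\begin{cor}[see \cite{chen,luo}]\label{cor-interval}
The hull dimensions in the class of $C$ are $0,1,\ldots,\hmax(C)$.
\end{cor}

\begin{proof}
Changing one entry of $\bw$ changes $GD(\bw)G^T$ by a matrix of rank at most one.
Go from a maximizing $\bw$ to the one of Theorem \ref{thm-lcd}, one entry at a time.
\end{proof}

\begin{prop}\label{prop-sums}
Let $A\subseteq\fq$ with $0\in A$ and $|A|\geq s$.
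Then every element of $\fq$ is a sum of at most $q-1$ nonzero elements of $A$, with repetitions allowed.
\end{prop}

\begin{proof}
Since $|A|>q/p$, the set $A$ generates the additive group of $\fq$.
The sumsets $A\subseteq A+A\subseteq\cdots$ grow strictly until one of them is stable under addition of $A$, and that one is $\fq$.
\end{proof}

\noindent
The Gaussian binomial coefficients satisfy $q^{j(m-j)}\leq\gauss{m}{j}\leq4q^{j(m-j)}$ for $0\le j\le m$.
Let $U$ and $V$ be orthogonal subspaces of $\fq^n$ of dimensions $a\leq k$ and $b\leq n-k$.
For a uniformly random $[n,k]_q$ code $C$ we get
\begin{equation}\label{eq-prob}
\Pr(U\subseteq C\subseteq V^\perp)=\gauss{n-a-b}{k-a}\Big/\gauss{n}{k}\ \asymp\ q^{\,ab-a(n-k)-bk}.
\end{equation}
If $a>k$ or $b>n-k$, then the probability is zero.
Here and in the next section the constants in $\asymp$ and $\ll$ are absolute.

The number $\sigma_{n,j}$ of self-orthogonal $[n,j]_q$ codes is known, see \cite{pless,sendrier97}. For $j\le n/2$ it equals
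$$
\prod_{i=1}^j\frac{q^{n-2i+1}-1}{q^i-1}
\qquad\mbox{or}\qquad
\frac{q^{n-j}+\varepsilon_0(q^{n/2}-q^{n/2-j})-1}{q^n-1}\ \prod_{i=1}^j\frac{q^{n-2i+2}-1}{q^i-1},
$$
for odd and even $n$ respectively.
Here $\varepsilon_0=0$ for even $q$, and $\varepsilon_0$ is the quadratic character of $(-1)^{n/2}$ for odd $q$. Hence
\begin{equation}\label{eq-sigma}
\sigma_{n,j}\ll q^{\,j(n-j)-\binom{j+1}{2}}\quad\mbox{for all $j$, with $\asymp$ if $j<n/2$.}
\end{equation}

\section{The maximal dimension of the hull of a code}

In this section $C$ is a uniformly random $[n,k]_q$ code, unless stated otherwise.
Let $X_j(\bw)$ be the number of $j$-dimensional subspaces of $H_\bw(C)$.

\begin{prop}\label{prop-first}
We have $\E X_j(\bw)\ll q^{-\binom{j+1}{2}}$ for all $j$, with $\asymp$ if $j<\min\{k,n-k\}$. Moreover
$$
\Pr(\hmax(C)\geq j)\ll s^{n-1}q^{-\binom{j+1}{2}}.
$$
\end{prop}

\begin{proof}
After rescaling we may assume that $\bw=\one$.
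Then $X_j(\one)$ counts the self-orthogonal $[n,j]$ codes $U$ with $U\subseteq C\subseteq U^\perp$.
Multiply (\ref{eq-sigma}) by (\ref{eq-prob}) with $a=b=j$.
For the last statement take a union bound over all $\bw\in S^n$ with $w_1=1$.
\end{proof}

\begin{ex}
For $q=2$ and $q=3$ the dimension of the hull can be read off from the extended weight enumerator \cite{pellikaan}.
This does not extend to $\hmax$. Fix $k\geq4$ and $n=2k$, and let $q$ be even and large.

Take the Reed--Solomon code of dimension $k$ with evaluation points $a_1,\ldots,a_n$.
For $w_i=\prod_{j\neq i}(a_i-a_j)^{-1}$ it has $GD(\bw)G^T=0$, so its maximal hull dimension is $k$.
On the other hand, as $q\to\infty$ almost all $[n,k]_q$ codes are MDS, and almost all have $\hmax<\sqrt{2n}\le k$ by Proposition \ref{prop-first}.
All these MDS codes have the same matroid, and hence the same extended weight enumerator \cite{jurrius}.
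\end{ex}

\noindent
For a matching lower bound we show that rescalings which are not too close behave almost independently.

\begin{prop}\label{prop-second}
Fix $q$ and $\varepsilon>0$, and let $n$ be large.
Let $\varepsilon n\leq k\leq(1-\varepsilon)n$, $1\leq h\leq\sqrt{2n}$ and $t=25h$.
Let $\bw,\bw'\in S^n$ be such that no value occurs more than $n-t$ times among the quotients $u_i=w'_i/w_i$. Then
$$
\E\big(X_h(\bw)X_h(\bw')\big)\ll q^{-2\binom{h+1}{2}}.
$$
\end{prop}

\begin{proof}
After rescaling we may assume that $\bw=\one$ and $\bw'=\bu$. The expectation is the sum of
\begin{equation}\label{eq-pair}
\Pr\big(U+U'\subseteq C\subseteq(U+\bu*U')^\perp\big)
\end{equation}
over all pairs of $h$-dimensional subspaces $U,U'$.
A pair contributes only if $U$ is self-orthogonal and $U'$ is orthogonal to $U+\bu*U+\bu*U'$. We consider only such pairs.

Let $V_0=\{0\}$ if $q$ is odd, and let $V_0$ be spanned by $\sqrt{\bu}=(\sqrt{u_1},\ldots,\sqrt{u_n})$ if $q$ is even. Put
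$$
V=V_0+U+\bu*U,\qquad e=\dim V_0+2h-\dim V,\qquad g=\dim(V\cap\bu*U').
$$
For even $q$ we have $\by\cdot(\bu*\by)=(\sqrt{\bu}\cdot\by)^2$. So $U'\perp V$ for all $q$.

\medskip\noindent{\em The number of $U$ with a given $e$.}
We claim that it is
\begin{equation}\label{eq-U}
\ll q^{\,h(n-h)-\binom{h+1}{2}-9he}.
\end{equation}
For $e=0$ this follows from (\ref{eq-sigma}). Let $e\geq1$.
Choose a basis $\bx_1,\ldots,\bx_h$ of $U$ one vector at a time, and let $V_i=V_{i-1}+\langle\bx_i,\bu*\bx_i\rangle$.
There are at most $q^{n-i+1}$ choices for $\bx_i$, since it is orthogonal to its predecessors.

In at least $e/2$ steps we have $\dim V_i<\dim V_{i-1}+2$.
In such a step $(\alpha\one+\beta\bu)*\bx_i\in V_{i-1}$ for one of the $q+1$ ratios $(\alpha:\beta)$.
Multiplication by $\alpha\one+\beta\bu$ has a kernel of dimension at most $n-t$.
So such a step has at most $(q+1)q^{n-t}q^{2h-1}\leq q^{n-i+1}q^{3h-t}$ choices.

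The number of bases is therefore at most $2^hq^{hn-\binom h2}q^{-11he}$.
Each $U$ has at least $q^{h^2}/4$ bases, and $2^hq^h\leq q^{2he}$. This gives (\ref{eq-U}).

\medskip\noindent{\em The number of $U'$ with a given $g$, for fixed $U$.}
There are at most $4q^{2hg}$ choices for $V\cap\bu*U'$.
Extend a basis of the corresponding subspace of $U'$ by vectors $\by_1,\ldots,\by_{h-g}$.
The vector $\by_i$ is orthogonal to $V+\langle\bu*\by_1,\ldots,\bu*\by_{i-1}\rangle$, which has dimension $\dim V+i-1$.

For even $q$ this leaves $q^{n-2h+e-i}$ choices.
For odd $q$ it leaves a subspace of dimension $n-2h+e-i+1$, on which the quadratic form $\by\cdot(\bu*\by)$ has rank at least $n-6h$.
As $\by_i$ is a zero of this form, there are at most $q^{n-2h+e-i}(1+q^{1-(n-6h)/2})$ choices.
Each $U'$ is obtained at least $q^{h(h-g)}/4$ times. So the number of $U'$ is
\begin{equation}\label{eq-U'}
\ll q^{\,2hg+(h-g)(n-3h+e)-\binom{h-g+1}{2}}\leq q^{\,h(n-3h)-\binom{h+1}{2}-gn+6hg+he}.
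\end{equation}

\medskip\noindent{\em The probability.}
Let $i=\dim(U\cap U')$ and $j=\dim(U\cap\bu*U')$.
Both $\bu*(U\cap U')$ and $U\cap\bu*U'$ lie in $V\cap\bu*U'$.
Their intersection lies in $U\cap\bu*U$, which has dimension at most $e$.
So $i\leq g$, $j\leq g$ and $i+j\leq g+e$.
With $g'=\max\{g-e,0\}$ we get $(g-i)(n-k)+(g-j)k\geq\varepsilon ng'$.
By (\ref{eq-prob}) the probability (\ref{eq-pair}) is
\begin{equation}\label{eq-P}
\ll q^{\,4h^2-2hn+i(n-k)+jk}\leq q^{\,4h^2-2hn+gn-\varepsilon ng'}.
\end{equation}

Multiply (\ref{eq-U}), (\ref{eq-U'}) and (\ref{eq-P}), and use $g\leq e+g'$.
The pairs with given $e$ and $g$ contribute
$$
\ll q^{-2\binom{h+1}{2}}\;q^{-2he-(\varepsilon n-6h)g'}.
$$
For large $n$ we have $\varepsilon n-6h\geq1$. Then the sum of the last factor over all $e,g\geq0$ is bounded.
\end{proof}

\begin{thm}\label{thm-typical}
Fix $q\geq4$ and $\varepsilon>0$. There is a constant $K$ with the following property.
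If $\varepsilon n\leq k\leq(1-\varepsilon)n$, then the proportion of $[n,k]_q$ codes $C$ with
$$
\sqrt{2n\log_qs}-K\log n\ \leq\ \hmax(C)\ <\ \sqrt{2n\log_qs}
$$
tends to $1$ as $n\to\infty$.
\end{thm}

\begin{proof}
Put $\lambda=\sqrt{2n\log_qs}$.
By Proposition \ref{prop-first} we have $\Pr(\hmax\geq\lceil\lambda\rceil)\ll q^{-\lambda/2}$, which is the upper bound.

Let $h=\lfloor\lambda-K_0\log n\rfloor$, with $K_0$ chosen below, and let $t=25h$.
At most $(ns)^{t+1}$ vectors of $S^n$ are constant on some $n-t$ coordinates.
So a greedy choice gives a set $W\subseteq S^n$ with $|W|\geq s^n/(ns)^{t+1}$
such that Proposition \ref{prop-second} applies to any two distinct elements of $W$.

By Proposition \ref{prop-first}, the event $h_\bw(C)=h+i$ contributes
$$
\ll \gauss{h+i}{h}\,q^{-\binom{h+i+1}{2}}\ll q^{-\binom{h+1}{2}-\binom{i+1}{2}}
$$
to $\E X_h(\bw)$.
Let $Z(\bw)=X_h(\bw)$ if $h_\bw(C)\leq h+i_0$, and $Z(\bw)=0$ otherwise.
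For a large enough absolute constant $i_0$ we then have $\E Z(\bw)\asymp q^{-\binom{h+1}{2}}$. Also $Z(\bw)\leq4q^{hi_0}$.

Put $Z=\sum_{\bw\in W}Z(\bw)$ and $\mu=|W|q^{-\binom{h+1}{2}}$.
Then $\E Z\asymp\mu$ and $\E Z^2\ll\mu^2+q^{hi_0}\mu$. Now
$$
\log_q\mu\geq\tfrac12\lambda^2-\tfrac12(h+1)^2-(t+1)\log_q(ns)\geq(K_0\log n-1)h-(25h+1)\log_q(ns),
$$
and this is at least $hi_0$ if $K_0$ is large enough.
So $\Pr(\hmax\geq h)\geq(\E Z)^2/\E Z^2\geq\alpha$ for an absolute constant $\alpha>0$.

To amplify this probability we use the Grassmann graph, in which two $[n,k]$ codes are adjacent if they meet in dimension $k-1$.
With $[m]=(q^m-1)/(q-1)$, its eigenvalues are $\theta_j=q^{j+1}[k-j][n-k-j]-[j]$ for $0\leq j\leq\min\{k,n-k\}$.
See \cite[Theorem 9.3.3]{bcn}.
For $j\geq1$ both terms lie between $0$ and $\theta_0/q$, so $|\theta_j|\leq\theta_0/q$.
Hence two sets of densities $\alpha$ and $\beta$ at distance more than $r$ satisfy $\alpha\beta\leq q^{-2r}$.

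Passing to a subcode of codimension one deletes a row and a column of $GD(\bw)G^T$, which changes the nullity by at most one.
So $\hmax$ differs by at most two on adjacent codes.
Therefore $\Pr(\hmax<h-2r)\leq q^{-2r}/\alpha$. Take $r=\lceil\log n\rceil$.
\end{proof}

\noindent
The condition $GD(\bw)G^T=0$ is linear in $\bw$. Its solutions form what Rains \cite{rains} called the puncture code.
The requirement $\bw\in S^n$ makes it hard to solve.

\begin{thm}\label{thm-np}
Fix $q\geq4$. It is NP-complete to decide whether a given code over $\fq$ is monomially equivalent to a self-orthogonal code.
In particular $\hmax$ is NP-hard to compute.
\end{thm}

\begin{proof}
Membership in NP is clear.
By Proposition \ref{prop-sums} for $A=S-1$, every element of $\fq$ is a sum of exactly $q$ elements of $S$.

Consider systems with unknowns in $\fq$, consisting of affine equations and of conditions that an affine form takes its value in $S$.
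We first show that their solvability is NP-hard.

For even $q$ the condition $x-y\in S$ means $x\neq y$, so $q$-colourability of graphs is a special case.

Let $q$ be odd and $c\notin\{0,1\}$. Suppose that $(1-c)S+cS\subseteq S$.
Comparing sizes shows that $(1-c)S$ is stable under addition of $c(S-1)$.
This is impossible, since $c(S-1)$ generates the additive group of $\fq$.
So there are $a,b\in S$ such that the condition $(1-x)a+xb\in S$ holds for $x=0$ and $x=1$ and fails for $x=c$.
These conditions, for all $c$, express that $x\in\{0,1\}$.
For such unknowns $x+y+z=1$ says that exactly one of them is $1$.
So positive one-in-three satisfiability is a special case. Both problems are NP-complete \cite{gj}.

Now write each unknown as a sum of $q$ unknowns in $S$.
Turn each condition into an equation with a new unknown in $S$, and multiply all constant terms by one further unknown in $S$.
Since $S$ is a group, we get an equivalent homogeneous system $\sum_ja_{ij}w_j=0$, $i=1,\ldots,m$, to be solved with all $w_j\in S$.

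Let $\be_0,\ldots,\be_m$ be the standard basis of $\fq^{m+1}$. Let $G$ have the following columns:
$\be_0+\sum_ia_{ij}\be_i$ for each unknown $w_j$;
$q$ copies of $\be_i$ for $0\leq i\leq m$;
and $q$ copies of $\be_i+\be_{i'}$ for $1\leq i<i'\leq m$.
For $i\geq1$ the $(0,i)$ entry of $GD(\bw)G^T$ is $\sum_ja_{ij}w_j$.
The weights of the copies of $\be_i+\be_{i'}$ can be chosen to make the $(i,i')$ entry zero.
After that, the weights of the copies of $\be_i$ can be chosen to make the diagonal zero.
So $GD(\bw)G^T=0$ for some $\bw$ if and only if the system is solvable.
\end{proof}

\section{Existence of codes with a given hull dimension}

We return to an arbitrary code. By Theorem \ref{thm-lcd} we may start from an LCD code $C$ with generator matrix $G$.
Its orthogonal projector \cite{massey} is
$$
\Gamma=G^T(GG^T)^{-1}G.
$$
This is a symmetric $n\times n$ matrix whose rows span $C$. Put
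$$
T=\{\,1/(w-1)\mid w\in S,\ w\neq1\,\}.
$$
So $|T|=s-1\geq1$. The following reformulation is due to Abdukhalikov and Ho, see \cite[Theorem 3.2 and Section 5]{ah}.

\begin{prop}\label{prop-projector}
For every set $J$ of coordinates and every $\tau\in T^J$ we have $\hmax(C)\geq\nul(\Gamma_{JJ}+D(\tau))$.
\end{prop}

\begin{proof}
Let $w_j=1+1/\tau_j$ for $j\in J$, and $w_j=1$ otherwise. Let $G_J$ consist of the columns of $G$ in $J$.
Both diagonal blocks of
$$
\begin{pmatrix}GG^T&G_J\\ G_J^T&-D(\tau)\end{pmatrix}
$$
are invertible. The two Schur complements are $GD(\bw)G^T$ and $-(\Gamma_{JJ}+D(\tau))$. So they have the same nullity.
\end{proof}

\noindent
We will find coordinates that interact with each other in a constant way,
and that act on another set $I$ of coordinates in many independent ways.
Rescaling them will cancel almost all of $\Gamma_{II}$.

\begin{defi}
A {\em box} of dimension $v$ is a product $\prod_{x\in X}P_x$, where $X$ is a set of $v$ coordinates and each $P_x$ is a set of two symbols.
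A set $F$ of words {\em contains} the box if every element of the box is the restriction to $X$ of a word of $F$.
\end{defi}

\noindent
The next statement is the Sauer--Shelah lemma \cite{sauer} in the form for larger alphabets \cite{natarajan,haussler}.

\begin{prop}\label{prop-sauer}
Let $F$ be a set of words of length $r$ over $a$ symbols, containing no box of dimension larger than $v$.
Then $|F|\leq\sum_{i\leq v}\binom ri\binom a2^i$.
\end{prop}

\begin{proof}
We show by induction on $r$ that $F$ contains at least $|F|$ boxes, counting the one of dimension zero.
Let $F'$ be obtained from $F$ by deleting the last coordinate.
For a pair $P$ of symbols, let $F_P$ be the set of words of $F'$ that extend to a word of $F$ by both symbols of $P$.
Since $m\leq1+\binom m2$, we have $|F|\leq|F'|+\sum_P|F_P|$.
The boxes in $F'$, and the products with $P$ of the boxes in $F_P$, are distinct boxes in $F$.
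\end{proof}

\noindent
The sampling argument in the next proof is that of Dudley \cite{dudley}.

\begin{prop}\label{prop-box}
Let $C$ be an LCD code with parameters $[n,k,d]_q$ and $k\geq3$.
Then the set of rows of $\Gamma$ contains a box of dimension at least
$$
\frac{\ln k}{2\ln(9q^2n/d)}.
$$
\end{prop}

\begin{proof}
Put $\delta=d/n$. Take $k$ independent rows of $\Gamma$. Any two of them differ in at least $d$ positions.
Choose $r=\lceil2\delta^{-1}\ln k\rceil\le3\delta^{-1}\ln k$ columns independently at random.
The probability that some two of the rows agree on all of them is at most $\binom k2e^{-\delta r}<1$.
So the $k$ rows are distinct on some set of at most $r$ columns.

Let $v\geq1$ be the largest dimension of a box on these columns. Proposition \ref{prop-sauer} gives $k\leq(erq^2/v)^v$.
For $y=(\ln k)/v$ this yields $y\leq\ln(9q^2\delta^{-1}y)\leq\ln(9q^2/\delta)+y/2$, which is the claim.
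\end{proof}

\begin{prop}\label{prop-groups}
There are integers $A$ and $\ell_0$, depending only on $q$, such that the following holds for $\ell\geq\ell_0$.
Let $\Gamma$ be a symmetric matrix over $\fq$ whose set of rows contains a box of dimension $2A\ell^2$.
Then there are pairwise disjoint sets of indices $I,K_1,\ldots,K_r$ with $|I|>\ell/10$ and $|K_j|=q$,
column vectors $\pi_1,\ldots,\pi_r\in\{0,1\}^I$, and elements $c$, $\alpha_x$ and $\eta_x\neq0$ of $\fq$ for $x\in I$, such that:
\begin{enumerate}
\item[(i)] $\Gamma_{yy'}=c$ whenever $y$ and $y'$ lie in different sets $K_j$;
\item[(ii)] in each $\Gamma_{K_jK_j}$ all diagonal entries are equal and all off-diagonal entries are equal;
\item[(iii)] $\Gamma_{yx}=\alpha_x+\eta_x\pi_{j,x}$ for all $y\in K_j$ and $x\in I$;
\item[(iv)] the matrices $\pi_j\pi_j^T$ span the space of all symmetric $I\times I$ matrices over $\fq$.
\end{enumerate}
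\end{prop}

\begin{proof}
By Ramsey's theorem there is an $L=L(q)$ such that among any $L$ indices there are $q^2$
whose principal submatrix has equal diagonal entries and equal off-diagonal entries. Put
$$
\rho=2q\binom{q^2}{q},\qquad A=\lceil30q\log_2\rho\rceil,\qquad m=A\ell^2,\qquad N=q\ell(\ell+1).
$$
Then $\rho^{N+1}\leq2^{m/10}$, since $N+1\leq3q\ell^2$.

Let $X$ consist of $m$ of the $2m$ coordinates of the box. For $x\in X$ write $P_x=\{\alpha_x,\alpha_x+\eta_x\}$.
Choose one row for every element of the box, and discard the rows whose index is in $X$.
Let $Y_0$ be the set of the remaining row indices. Then $|Y_0|\geq4^m-m\geq4^m/\rho$.
Every $y\in Y_0$ has a {\em pattern} $\pi\in\{0,1\}^X$, defined by $\Gamma_{yx}=\alpha_x+\eta_x\pi_x$.
Each pattern occurs at most $2^m$ times.
Finally, split $X$ into $\kappa=A\ell$ {\em blocks} of size $\ell$.

\medskip\noindent{\em One step.}
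Suppose that $i\le N$ and that $Y_{i-1}\subseteq Y_0$ has at least $4^m\rho^{-i}\geq2^{1.9m}$ elements.
Call a pattern {\em available} if it occurs at least $L$ times in $Y_{i-1}$.
For large $\ell$ the number of available patterns is at least $2^{0.9m}-L>2^{0.8m}$.

Let $\pi^{(i)}$ be an available pattern, to be specified below.
Among the indices in $Y_{i-1}$ with this pattern choose a set $K$ of $q^2$ indices as in Ramsey's theorem.
Every row with index in $Y_{i-1}\setminus K$ is constant on some $q$ of the columns in $K$.
Taking the most frequent set of $q$ columns and the most frequent value,
we obtain $K_i\subseteq K$ with $|K_i|=q$, an element $c_i\in\fq$ and a set $Y_i\subseteq Y_{i-1}\setminus K$ with
$$
|Y_i|\geq|Y_{i-1}|/\rho\qquad\mbox{and}\qquad\Gamma_{yy'}=c_i\ \mbox{ for all } y\in K_i,\ y'\in Y_i .
$$

\medskip\noindent{\em The choice of the pattern.}
For a block $B$ and $c\in\fq$, let ${\cal L}_{B,c}$ be the span of the matrices $\beta\beta^T$,
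where $\beta$ runs through the restrictions to $B$ of the earlier patterns $\pi^{(j)}$ with $c_j=c$. Put
$$
F_{B,c}=\{\,\beta\in\{0,1\}^B\mid\beta\beta^T\in{\cal L}_{B,c}\,\}.
$$
We stop as soon as $|F_{B,c}|>2^{\ell/2}$ for some $B$ and $c$.

Suppose that we have not stopped.
Consider the patterns whose restriction to $B$ lies in $\bigcup_cF_{B,c}$ for at least $\kappa/2$ blocks $B$.
If $4q\leq2^{\ell/10}$, then their number is at most
$$
2^\kappa\,2^m\,(q2^{-\ell/2})^{\kappa/2}=2^m(4q2^{-\ell/2})^{\kappa/2}\leq2^{0.8m}.
$$
So some available pattern is not among them, and we take it as $\pi^{(i)}$.
Whatever $c_i$ turns out to be, the step increases $\sum_{B,c}\dim{\cal L}_{B,c}$ by more than $\kappa/2$.
This sum never exceeds $\kappa q\binom{\ell+1}{2}=\kappa N/2$. So we stop after fewer than $N$ steps.

\medskip\noindent{\em Conclusion.}
Let $|F_{B,c}|>2^{\ell/2}$. We have $\sum_{i\leq\ell/10}\binom\ell i\leq2^{0.47\ell}$.
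So by Proposition \ref{prop-sauer} there is an $I\subseteq B$ with $|I|>\ell/10$
such that every vector of $\{0,1\}^I$ is a restriction of an element of $F_{B,c}$.
The matrices $\beta\beta^T$ with $\beta\in\{0,1\}^I$ span all symmetric $I\times I$ matrices, as one sees from the vectors of weight one and two.

Keep the sets $K_j$ with $c_j=c$, renumber them, and let $\pi_j$ be the restriction of $\pi^{(j)}$ to $I$.
Then (iv) holds. Property (i) holds because later sets are chosen inside $Y_j$, and (ii) and (iii) hold by construction.
\end{proof}

\begin{prop}\label{prop-nullity}
In the situation of Proposition \ref{prop-groups} there are a set $J$ of indices and a $\tau\in T^J$ with
$$
\nul(\Gamma_{JJ}+D(\tau))\geq(|I|-3)/2.
$$
\end{prop}

\begin{proof}
By (ii) we can write $\Gamma_{K_jK_j}=(c+a_j)\one\one^T+b_jD(\one)$.
Suppose that $-b_j\notin T$, and apply Proposition \ref{prop-sums} to the set $\{0\}\cup\{1/(b_j+\tau_0)\mid\tau_0\in T\}$, which has $s$ elements.
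It shows that for every $\sigma\in\fq$ there are $K'_j\subseteq K_j$ and $\tau_y\in T$ with
\begin{equation}\label{eq-sigmasum}
\sum_{y\in K'_j}\frac1{b_j+\tau_y}=\sigma.
\end{equation}
Call $j$ {\em special} if $-b_j\in T$ or $a_j\neq0$. Let $f$ be the number of special $j$.
We give two choices of $J$ and $\tau$, with nullity at least $f-1$ and at least $|I|-f-2$ respectively.
One of these numbers is at least $(|I|-3)/2$.

\medskip\noindent{\em First choice.}
For each special $j$ we choose a nonempty $K'_j\subseteq K_j$ and $\tau_y\in T$ such that the $K'_j\times K'_j$ matrix
$$
M_j=a_j\one\one^T+D\big((b_j+\tau_y)_{y\in K'_j}\big)
$$
is singular. If $-b_j\in T$, take two indices with $\tau_y=-b_j$.
Otherwise use (\ref{eq-sigmasum}) with $\sigma=-1/a_j$. Then the vector with entries $1/(b_j+\tau_y)$ is in the kernel of $M_j$.

Let $J$ be the union of these sets $K'_j$.
By (i) the matrix $\Gamma_{JJ}+D(\tau)-c\one\one^T$ is block diagonal with the $f$ singular blocks $M_j$.
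So $\nul(\Gamma_{JJ}+D(\tau))\geq f-1$.

\medskip\noindent{\em Second choice.}
Choose $\tau_x\in T$ arbitrarily for $x\in I$, and let $M=\Gamma_{II}+D((\tau_x)_{x\in I})$.
Put $\gamma_j=D(\eta)\pi_j$. By (iv), and since $D(\eta)$ is invertible, there are $\sigma_j\in\fq$ with
$$
M=\sum_{j=1}^r\sigma_j\gamma_j\gamma_j^T.
$$
For each $j$ that is not special choose $K'_j$ and $\tau_y$ by (\ref{eq-sigmasum}) with $\sigma=\sigma_j$.
Let $K$ be the union of these sets, and let $J=I\cup K$.
Since $a_j=0$ for these $j$, properties (i) and (iii) give
$$
\Gamma_{JJ}+D(\tau)=
\begin{pmatrix}M&R^T\\ R&\Delta\end{pmatrix}+
\begin{pmatrix}0&\alpha\one^T\\ \one\alpha^T&c\one\one^T\end{pmatrix}.
$$
Here the row of $R$ with index $y\in K'_j$ is $\gamma_j^T$, and $\Delta$ is the invertible diagonal matrix with entries $b_j+\tau_y$.
The second summand has rank at most two. In the first summand the Schur complement of $\Delta$ is
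$$
M-R^T\Delta^{-1}R=M-\sum_{j\ \rm not\ special}\sigma_j\gamma_j\gamma_j^T=\sum_{j\ \rm special}\sigma_j\gamma_j\gamma_j^T,
$$
which has rank at most $f$. So $\nul(\Gamma_{JJ}+D(\tau))\geq|I|-f-2$.
\end{proof}

\begin{thm}\label{thm-main}
For every $q\geq4$ there is a constant $c_q>0$ with the following property.
Let $C$ be an $[n,k,d]_q$ code with $k\geq1$, and let $h$ be an integer with
$$
0\leq h\leq c_q\sqrt{\frac{\log k}{\log(2n/d)}}.
$$
Then $C$ is monomially equivalent to a code whose hull has dimension exactly $h$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-lcd} we may assume that $C$ is an LCD code. Put $\xi=\log k/\log(2n/d)$.
All constants below are positive and depend only on $q$.

Suppose that $\xi\geq\xi_0$, where $\xi_0$ is large enough.
By Proposition \ref{prop-box} the rows of $\Gamma$ contain a box of dimension $v\geq c'\xi$.
The integer $\ell=\lfloor\sqrt{v/(2A)}\rfloor$ is then at least $\ell_0$.
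Propositions \ref{prop-groups}, \ref{prop-nullity} and \ref{prop-projector} give
$$
\hmax(C)\geq\frac{\ell}{20}-\frac32\geq c''\sqrt\xi .
$$
Choose $c_q<\min\{c'',\xi_0^{-1/2}\}$. For $\xi<\xi_0$ the statement then concerns only $h=0$.
Corollary \ref{cor-interval} completes the proof.
\end{proof}

\noindent
Let $d(n,k)$ be the largest minimum distance of an $[n,k]_q$ code.
Let $d_h(n,k)$ be the largest minimum distance of such a code with a hull of dimension $h$.
Theorem \ref{thm-lcd} says that $d_0(n,k)=d(n,k)$.

\begin{cor}\label{cor-optimal}
For every $q\geq4$ and $\varepsilon>0$ there is a $c>0$ such that
$$
d_h(n,k)=d(n,k)\qquad\mbox{whenever }\ 1\leq k\leq(1-\varepsilon)n\ \mbox{ and }\ 0\leq h\leq c\sqrt{\log k}.
$$
\end{cor}

\begin{proof}
By the Gilbert--Varshamov bound, $d(n,k)\geq\delta n$ for some $\delta>0$ depending only on $q$ and $\varepsilon$.
Apply Theorem \ref{thm-main} to an optimal code.
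\end{proof}

\begin{ex}\label{ex-fan}
A large dimension and a large minimum distance do not suffice in Theorem \ref{thm-main}.
Let the columns of $G$ be $m$ copies of each of $\be_1,\ldots,\be_k$, and one copy of each of $\be_1+\be_2,\ldots,\be_{k-1}+\be_k$.
The code has dimension $k$ and minimum distance at least $m$.
For every $\bw\in S^n$ the matrix $GD(\bw)G^T$ is tridiagonal, with nonzero entries next to the diagonal.
So a vector in its kernel is determined by its first entry, and $\hmax\leq1$. Here $n/d$ has order $k$.
\end{ex}

\begin{rem}
A code and its dual have the same hull, and $(\bx*C)^\perp=\bx^{-1}*C^\perp$. So $\hmax(C)=\hmax(C^\perp)$.
Hence Theorem \ref{thm-main} also holds with $k$ and $d$ replaced by the dimension and the minimum distance of $C^\perp$.
\end{rem}

\section{Conclusion}

For $q\geq4$ the hull of an asymptotically good code can be raised as well as lowered.
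Every dimension up to a constant times $\sqrt{\log n}$ is reached without changing the weight distribution.
For almost all codes the limit is $(1+o(1))\sqrt{2n\log_qs}$, and for a given code it is NP-hard to find.

We have not determined the true order of the smallest $\hmax$ among codes of fixed rate and relative distance.
Our bounds leave the range from $\sqrt{\log n}$ to $\sqrt n$ open.
The proof of Theorem \ref{thm-main} uses the symmetry of $\Gamma$, and we have not extended it to the Hermitian inner product.
Nothing is proved here about binary and ternary codes, whose hull dimension cannot be changed by rescaling.

\begin{thebibliography}{99}

\bibitem{ah} K. Abdukhalikov and D. Ho. On the classification of rigid LCD codes. arXiv:2612.42186, 2026.

\bibitem{ascoli} R. Ascoli, B. Frederickson, S. Frederickson, C. McFarland and L. Post. Almost all graphs are vertex-minor universal. arXiv:2602.09049, 2026.

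\bibitem{bcn} A.E. Brouwer, A.M. Cohen and A. Neumaier. {\em Distance-Regular Graphs}. Springer, 1989.

\bibitem{cmtqp} C. Carlet, S. Mesnager, C. Tang, Y. Qi and R. Pellikaan. Linear codes over ${\mathbb F}_q$ are equivalent to LCD codes for $q>3$. {\em IEEE Trans. Inform. Theory}, 64:3010--3017, 2018.

\bibitem{chen} H. Chen. On the hull-variation problem of equivalent linear codes. {\em IEEE Trans. Inform. Theory}, 69, 2023. arXiv:2206.14516.

\bibitem{dudley} R.M. Dudley. Central limit theorems for empirical measures. {\em Ann. Probab.}, 6:899--929, 1978.

\bibitem{gj} M.R. Garey and D.S. Johnson. {\em Computers and Intractability}. Freeman, 1979.

\bibitem{haussler} D. Haussler and P.M. Long. A generalization of Sauer's lemma. {\em J. Combin. Theory Ser. A}, 71:219--240, 1995.

\bibitem{jurrius} R. Jurrius and R. Pellikaan. Codes, arrangements and matroids. In {\em Algebraic Geometry Modeling in Information Theory}. World Scientific, 2013.

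\bibitem{luo} G. Luo, M.F. Ezerman, M. Grassl and S. Ling. How much entanglement does a quantum code need? arXiv:2207.05647, 2022.

\bibitem{massey} J.L. Massey. Linear codes with complementary duals. {\em Discrete Math.}, 106/107:337--342, 1992.

\bibitem{natarajan} B.K. Natarajan. On learning sets and functions. {\em Machine Learning}, 4:67--97, 1989.

\bibitem{pellikaan} R. Pellikaan. LCD codes over ${\mathbb F}_q$ are as good as linear codes for $q$ at least four. arXiv preprint, July 2017.

\bibitem{pless} V. Pless. The number of isotropic subspaces in a finite geometry. {\em Atti Accad. Naz. Lincei Rend.}, 39:418--421, 1965.

\bibitem{rains} E.M. Rains. Nonbinary quantum codes. {\em IEEE Trans. Inform. Theory}, 45:1827--1832, 1999.

\bibitem{sauer} N. Sauer. On the density of families of sets. {\em J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{sendrier97} N. Sendrier. On the dimension of the hull. {\em SIAM J. Discrete Math.}, 10:282--293, 1997.

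\bibitem{sendrier00} N. Sendrier. Finding the permutation between equivalent linear codes: the support splitting algorithm. {\em IEEE Trans. Inform. Theory}, 46:1193--1203, 2000.

\bibitem{wilde} M.M. Wilde and T.A. Brun. Optimal entanglement formulas for entanglement-assisted quantum coding. {\em Phys. Rev. A}, 77:064302, 2008.

\end{thebibliography}

\end{document}
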